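\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\A{\mathcal{A}}
\newcommand\PP{\mathcal{P}}
\newcommand\sym{\operatorname{sym}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Sep{\operatorname{Sep}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{Symmetric Entanglement, Sums of Squares and Moments of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding whether a permutation invariant state of $n$ particles with $d$ levels is fully separable is a moment problem for symmetric measures on a product of $n$ spheres. For qubits and moments of degree two, sums of squares are known to solve it asymptotically. We treat the whole problem, with moments of every degree and any $d$. We show that the symmetric extension hierarchy, and the dual hierarchy of sums of squares, converge at a rate that does not depend on the number of particles: a permutation invariant state that passes level $k$ is within $O(d^7/k)$ of a fully separable state in trace norm. The order $1/k$ is optimal for every $n\ge2$, and without symmetry no bound independent of $n$ holds. We also prove a degree principle that depends neither on $n$ nor on the degree: up to an error $\varepsilon$, every symmetrized product state has only $O_d(\log^{2d-2}(1/\varepsilon))$ distinct factors. From it we obtain a deterministic algorithm which, for fixed $d$, computes the trace distance from a permutation invariant state to the separable states in time polynomial in $n$ and quasipolynomial in $1/\varepsilon$.
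\end{abstract}

\maketitle

\section{Introduction}

This paper is about entanglement in large ensembles of particles, and about the nonnegative polynomials that detect it. We first recall how the two subjects are connected, and then state the problem and our results.

A state of $n$ particles with $d\geq 2$ levels is a positive semidefinite operator of trace one on $(\C^d)^{\otimes n}$. It is \emph{(fully) separable} if it is a convex combination of products $\rho_1\otimes\cdots\otimes\rho_n$ of pure states $\rho_i=u_iu_i^\dagger$, and \emph{entangled} otherwise. The entries of a separable state are thus moments of a measure on a product of $n$ unit spheres. Dually, a Hermitian operator $W$ defines the polynomial
$$Q_W(u_1,\dots,u_n)=\langle u,Wu\rangle,\qquad u=u_1\otimes\cdots\otimes u_n,$$
and a state $\rho$ is entangled exactly when $\tr W\rho<0$ for some $W$ with $Q_W\ge0$.

In many experiments the particles cannot be addressed one at a time. Collective measurements see only the average of the state over all permutations of the particles. For fixed $d$ this average has polynomially many parameters, and for qubits all of them can be measured with $O(n^2)$ settings \cite{TWG}. The natural question is therefore which permutation invariant states are separable. These states need not be supported on the symmetric subspace, and the factors $u_i$ in a separable decomposition may all be different. So the moment problem lives on a manifold whose dimension grows with $n$.

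Blekherman and Madhusudhana \cite{BM} studied the moments of degree at most two, over a product of balls. They showed that the first level of the sum-of-squares hierarchy, which for qubits gives the spin squeezing inequalities of \cite{TKGB}, is asymptotically exact. They also showed that nonnegativity can be tested on tuples with a bounded number of distinct vectors. They left aside the full separable cone and the higher levels of the hierarchy, and these are our subject.

\subsection{Problem Statement and Results}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms, and $|\cdot|$ for the length of a vector. Inner products are linear in the second argument. Let $\A_n$ be the algebra of operators on $(\C^d)^{\otimes n}$ that commute with the permutations of the particles, and let $\sym$ be the average over conjugation by these permutations. Let $\Sep_n$ be the set of separable states and put
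$$\dist(\rho,\Sep_n)=\min_{\sigma\in\Sep_n}\|\rho-\sigma\|_1 .$$
Then $\Sep_n\cap\A_n$ is the convex hull of the set $\PP_n$ of \emph{symmetrized product states} $\sym(\rho_1\otimes\cdots\otimes\rho_n)$ with all $\rho_i$ pure.

The standard relaxation of $\Sep_n$ is due to Doherty, Parrilo and Spedalieri \cite{DPS}. Take $k$ copies of every particle, and consider the subspace
$$\mathcal H_k=(\Sym^k\C^d)^{\otimes n}$$
in which the copies of each particle are symmetric. We call $\rho$ \emph{$k$-extendible} if it is the marginal, on the first copies, of a state on $\mathcal H_k$. Separable states are $k$-extendible for all $k$. Dually, let $W^{(k)}$ be the compression to $\mathcal H_k$ of $W$ acting on the first copies. Then $W^{(k)}\succeq0$ if and only if $Q_W\prod_i|u_i|^{2k-2}$ is a sum of squared moduli of polynomials in the $u_i$. Below, $\min Q_W$ is taken over unit vectors.

Our main result is that in the symmetric case the error of this hierarchy does not depend on $n$.

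\begin{thm*}[Theorems \ref{thm:sos} and \ref{thm:states}]
For all $n,k\geq1$ and every Hermitian $W\in\A_n$,
$$0\le \min Q_W-\lambda_{\min}(W^{(k)})\le \frac{4000\,d^7}{k}\,\|W\| .$$
Every $k$-extendible state $\rho\in\A_n$ satisfies $\dist(\rho,\Sep_n)\le 4000\,d^7/k$.
\end{thm*}

There is no restriction on the degree of $W$, and no particle of $\rho$ is traced out. Thus all entanglement at distance more than $\varepsilon$ from $\Sep_n$ is detected at one fixed level, however large the ensemble. For fixed $d$ and $\varepsilon$ this level is a linear matrix inequality of size polynomial in $n$. In Section \ref{sec:example} we show that for each $n\geq 2$ the error can be as large as $1/(9k)$, and that for states without symmetry it can tend to $2$ at every fixed level.

Our second result is a degree principle in which the degree does not appear.

\begin{thm*}[Theorem \ref{thm:degree}]
Let $0<\varepsilon\le1/2$. Every element of $\PP_n$ is within $\varepsilon$, in trace norm, of an element of $\PP_n$ with at most $c_d\log^{2d-2}(1/\varepsilon)$ distinct factors, where $c_d$ depends only on $d$.
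\end{thm*}

For qubits, $O(\log^2(1/\varepsilon))$ distinct Bloch vectors are enough to minimize any $Q_W$ with $W\in\A_n$ up to $\varepsilon\|W\|$. The principle also gives an inner approximation of the separable states, and with it an algorithm whose exponent in $n$ does not depend on the accuracy.

\begin{thm*}[Theorem \ref{thm:algorithm}]
Fix $d$. Given a state $\rho\in\A_n$ and $0<\varepsilon\le 1/2$, one can compute $\dist(\rho,\Sep_n)$ to within $\varepsilon$, together with an explicit separable state attaining it to within $\varepsilon$. The algorithm is deterministic and runs in time polynomial in $n$, the input length and $\exp(\log^{d^2}(1/\varepsilon))$.
\end{thm*}

\subsection{Relation to previous work}

The quantum de Finetti theorem \cite{CKMR} describes the marginals of a permutation invariant state on a small fraction of its particles. It does not address the separability of the whole state. To our knowledge, all earlier convergence bounds for the multipartite hierarchy deteriorate with the number of parties. The bounds of Navascu\'es, Owari and Plenio \cite{NOP}, applied to one particle after another, give $O(nd/k)$, or $O(nd^2/k^2)$ with partial transpose constraints; see also \cite{FF,Mag} for spheres and their products. The bounds of \cite{BC}, in a weaker norm, also grow with the number of parties. Jeronimo, Wu and Xu \cite{JWX} recently obtained the optimal order $\sqrt d/k$ for two parties. Our proof begins with their argmax rounding. The new ingredient is Lemma \ref{lem:nuclear}, which removes the dependence on $n$.

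For collective second moments of $d$-level particles, the inequalities of \cite{VGT} are asymptotically complete for a relaxed notion of separability. For general multipartite states, the recent algorithm of \cite{BeM} works in Frobenius norm and takes time $d^{O_\varepsilon(n)}$. Our results do not contain the quadratic estimates of \cite{BM}, which use a finer normalization than $\|W\|$.

Exact degree principles for multisymmetric polynomials, with bounds that grow with the degree, were proved in \cite{GRW}. Proposition \ref{prop:exact} is of this type. For diagonal factors, symmetrized product states are Poisson multinomial distributions, and moment matching, few distinct parameters and small covers are known in that setting \cite{DP,DKS1,DKS2}. Our expansion around the mean is a noncommutative version of those of Roos \cite{Roos} and of Han and Niles-Weed \cite{HN}.

The paper is organized as follows. Section \ref{sec:degree} contains the degree principle. Section \ref{sec:sos}, which can be read after the first paragraph of Section \ref{sec:degree}, contains the sum-of-squares approximation. In Section \ref{sec:criteria} we pass to states and give the algorithm. Section \ref{sec:example} treats qubits and the lower bounds.

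\section{A Degree Principle}\label{sec:degree}

For $X\in\A_a$ and $Y\in\A_b$ define $X*Y=\sym(X\otimes Y)\in\A_{a+b}$. This product is commutative and associative, with unit $1\in\A_0=\C$, and
\begin{equation}\label{eq:submult}
(X*Y)^\dagger=X^\dagger*Y^\dagger,\qquad \|X*Y\|_1\le\|X\|_1\|Y\|_1 .
\end{equation}
The elements of $\PP_n$ are the products $\rho_1*\cdots*\rho_n$ of pure states. By \eqref{eq:submult} and telescoping, the distance between two $*$-products of states is at most the sum of the distances between corresponding factors.

In this section we reduce the number of distinct factors in such a product. We start with an exact statement about power sums of bounded degree.

\subsection{Bounded Degree}

\begin{proposition}\label{prop:exact}
Let $\rho_1,\dots,\rho_n$ be pure states and $L\ge1$. There are pure states $\rho'_1,\dots,\rho'_n$, at most $(4dL+3)^{2d-2}$ of them distinct, with $\sum_i\rho_i'^{\otimes r}=\sum_i\rho_i^{\otimes r}$ for all $r\le L$.
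\end{proposition}

\begin{proof}
By taking partial traces we see that it suffices to treat $r=L$. Put $q=2d-2$. Spherical coordinates, with $d-1$ polar angles and $d-1$ phases, parametrize the pure states as $\rho(\theta)=u(\theta)u(\theta)^\dagger$, where $\theta$ ranges over the $q$-dimensional torus. The entries of $u(\theta)$ are trigonometric polynomials of total degree at most $d$. Let $M=2dL+1$. For $\eta>0$ choose $\theta^1,\dots,\theta^n$ minimizing
$$\Big\|\sum_i\rho(\theta^i)^{\otimes L}-\sum_i\rho_i^{\otimes L}\Big\|_2^2+\eta\sum_{i=1}^n\sum_{a=1}^q\cos(M\theta^i_a).$$
Setting the derivatives to zero shows that all $\theta^i$ solve one and the same system
\begin{equation}\label{eq:critical}
\sin(M\theta_a)=h_a(\theta),\qquad a=1,\dots,q,
\end{equation}
where the $h_a$ are trigonometric polynomials of total degree less than $M$.

Consider a character $e^{\mathrm i\langle\alpha,\theta\rangle}$ with $\alpha_a>M$. Multiplying the $a$-th equation by $e^{\mathrm i\langle\alpha,\theta\rangle-\mathrm iM\theta_a}$ expresses it, on the solution set of \eqref{eq:critical}, through characters of smaller total degree $\sum_b|\alpha_b|$. The case $\alpha_a<-M$ is symmetric. Hence the restrictions of trigonometric polynomials to the solution set are spanned by the $(2M+1)^q$ characters with all $|\alpha_a|\le M$. Trigonometric polynomials interpolate arbitrary values on finite sets, so there are at most $(2M+1)^q$ solutions.

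Comparison with the original tuple shows that the first term of the objective is at most $2\eta nq$ at the minimizer. A limit point of the minimizers as $\eta\to0$ therefore has the required power sum. It still has at most $(2M+1)^q$ distinct entries, since this is a closed condition.
\end{proof}

\subsection{Arbitrary Degree}

We next show that a product of nearby states is almost determined by a few power sums. Let $\rho_1,\dots,\rho_m$ be states, not necessarily pure, with mean $\sigma$. Put $\Delta_i=\rho_i-\sigma$, and let $E_j\in\A_j$ be the $j$-th elementary symmetric function of the $\Delta_i$ with respect to $*$. Then
\begin{equation}\label{eq:expansion}
\rho_1*\cdots*\rho_m=\sum_{j=0}^m E_j*\sigma^{*(m-j)} .
\end{equation}
All $\rho_i$ live on the support of $\sigma$. Restricting to this support, we define for operators on $j$ particles
$$\langle X,Y\rangle_\sigma=\tr\big(X^\dagger(\sigma^{-1/2})^{\otimes j}\,Y(\sigma^{-1/2})^{\otimes j}\big),\qquad\text{and we set}\qquad \chi=\frac1m\sum_i\|\Delta_i\|_\sigma^2 .$$

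\begin{lemma}\label{lem:decay}
If $\|\rho_i-\rho_j\|\le 1/(22d)$ for all $i,j$, then $\chi\le1/22$. If $\chi\le 1/22$, then $\|E_j*\sigma^{*(m-j)}\|_1\le2^{-j}$ for all $j$.
\end{lemma}

\begin{proof}
We have $\|\sigma\|_\sigma=1$ and $\langle\sigma,\Delta_i\rangle_\sigma=\tr\Delta_i=0$. Under the first hypothesis it follows that
$$\|\Delta_i\|_\sigma^2=\tr(\sigma^{-1/2}\rho_i\sigma^{-1/2}\Delta_i)\le\frac1{22d}\tr(\sigma^{-1/2}\rho_i\sigma^{-1/2}).$$
The last trace has average $\operatorname{rank}\sigma\le d$ over $i$. This proves the first claim.

For the second we may assume $j\geq1$ and $\chi>0$. H\"older's inequality gives $\|X\|_1\le\|X\|_\sigma$. The operator $E_j*\sigma^{*(m-j)}$ is the average of the $\binom mj$ operators that have $E_j$ in some $j$ positions and $\sigma$ in the others. These are pairwise orthogonal, because $\Delta_i\perp\sigma$. Thus
\begin{equation}\label{eq:orth}
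\|E_j*\sigma^{*(m-j)}\|_1\le\tbinom mj^{-1/2}\|E_j\|_\sigma\le (j/m)^{j/2}\|E_j\|_\sigma .
\end{equation}
Since $\sym$ is an orthogonal projection for $\langle\cdot,\cdot\rangle_\sigma$, the norm $\|\cdot\|_\sigma$ is submultiplicative under $*$. Since $\sum_i\Delta_i=0$, we have an identity of formal power series in the commutative algebra $(\bigoplus_j\A_j,*)$:
$$\sum_jE_jt^j=\prod_i(1+t\Delta_i)\exp(-t\Delta_i).$$
Replacing the coefficients of $(1+x)e^{-x}$ by their absolute values gives a series $g$ with $g(0)=1$ and $g'(x)=xe^x\le 2xe^{x^2}$ for $x\geq0$. Hence $g(x)\le e^{x^2}$ for $x\ge 0$, and $\|E_j\|_\sigma\le t^{-j}e^{t^2m\chi}$ for all $t>0$. The choice $t^2=j/(2m\chi)$ bounds \eqref{eq:orth} by $(2e\chi)^{j/2}\le2^{-j}$.
\end{proof}

Fix a partition of the pure states into $J=J(d)$ \emph{cells}, each of diameter at most $1/(22d)$ in operator norm. We can now prove the main theorem of this section.

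\begin{theorem}\label{thm:degree}
Let $0<\varepsilon\le1/2$ and $L=\lceil\log_2(2J/\varepsilon)\rceil$. Every element of $\PP_n$ is within $\varepsilon$, in trace norm, of an element of $\PP_n$ with at most $J(4dL+3)^{2d-2}$ distinct factors.
\end{theorem}

\begin{proof}
Let $\rho_1,\dots,\rho_m$ be the factors lying in one cell, and let $\rho_1',\dots,\rho_m'$ be given by Proposition \ref{prop:exact}. The new states may leave the cell. However, $\sigma$ and $\chi$ depend only on the first two power sums, and $L\ge2$, so the two families have the same $\sigma$ and the same $\chi\le1/22$. They also have the same sums $\sum_i\Delta_i^{*r}$ for $r\le L$. By Newton's identities they have the same $E_j$ for $j\le L$. By \eqref{eq:expansion} and Lemma \ref{lem:decay} the two products differ by at most $2\cdot2^{-L}\leq\varepsilon/J$. Doing this in every cell gives the theorem.
\end{proof}

The same expansion shows that $\PP_n$ is small. We will need this in Section \ref{sec:criteria}.

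\begin{proposition}\label{prop:packing}
Let $0<\gamma\le1/2$ and $n\geq1$. A subset of $\PP_n$ with pairwise trace norm distances greater than $\gamma$ has at most $(n+1)^{c}\exp(c\log^{d^2}(1/\gamma))$ elements, where $c$ depends only on $d$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\gamma/(8J)$, $\eta=\varepsilon/n$ and $L=\lceil\log_2(1/\varepsilon)\rceil$. Fix an $(\eta/d)$-net $\mathcal N$ of the one-particle states in operator norm, of size $O_d(\eta^{-d^2})$.

Let $F$ be a product of $1\le m\le n$ pure states $\rho_i$ from one cell, with mean $\sigma$. Choose $\sigma'\in\mathcal N$ within $\eta/d$ of $(1-\eta)\sigma+\eta I/d$. Then $\sigma'=(1-\eta)\sigma+\eta\omega$ for some state $\omega$. The states $(1-\eta)\rho_i+\eta\omega$ have mean $\sigma'$ and satisfy the first hypothesis of Lemma \ref{lem:decay}, and their product $F'$ is within $2\varepsilon$ of $F$. If $m\geq L$, the lemma shows that $F'$ is within $\varepsilon$ of the real vector space
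$$\{X*\sigma'^{*(m-L)}:\ X\in\A_L\text{ Hermitian}\}.$$
If $m<L$, we use the Hermitian part of $\A_m$ instead. Either space has dimension at most $\kappa=(L+1)^{d^2-1}$, so its trace norm ball of radius $2$ has an $\varepsilon$-net of size $(5/\varepsilon)^\kappa$.

Therefore the products of at most $n$ factors from one cell fall into at most $(n+1)|\mathcal N|(5/\varepsilon)^\kappa$ classes, each with a fixed number of factors and of diameter at most $8\varepsilon$. Two elements of $\PP_n$ whose classes agree in every cell are within $8J\varepsilon=\gamma$ of each other. The $J$-th power of the number of classes is the required bound.
\end{proof}

\section{Sum of Squares Approximation Uniformly in $n$}\label{sec:sos}

In this section we compare $\lambda_{\min}(W^{(k)})$ with $\min Q_W$. We begin with the rounding step and the case of two particles, which shows where the difficulty lies.

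Given unit vectors $u_1,\dots,u_n$ and a set $I\subseteq[n]$, put
$$u_I=\bigotimes_{i\in I}u_i,\qquad Z_I=\bigoplus_{i\in I}u_i^\perp .$$
We identify $z=(z_i)\in Z_I$ with the vector $\sum_{i\in I}z_i\otimes u_{I\setminus i}$, where each factor is in its own position. This is an isometric embedding of $Z_I$ into $(\C^d)^{\otimes I}$, and $\Pi_I$ denotes the orthogonal projection onto its image. We drop the subscript when $I=[n]$. Finally, $\Pi^{(m)}$ is the orthogonal projection onto the span of the product vectors that have $m$ factors in the spaces $u_i^\perp$ and the remaining factors equal to $u_i$. Thus $\Pi^{(1)}=\Pi$, and $\sum_{m=0}^n\Pi^{(m)}$ is the identity.

\subsection{Rounding, and the Case $n=2$}

The following lemma is a multipartite form of the argmax rounding of \cite{JWX}. It uses no symmetry of $W$.

\begin{lemma}\label{lem:rounding}
Let $W$ be Hermitian and $\lambda=\lambda_{\min}(W^{(k)})$. There are unit vectors $u_1,\dots,u_n$ and a linear functional $\Lambda$ on $(\C^d)^{\otimes n}$ such that
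\begin{equation}\label{eq:local}
\lambda=Q_W(u)+\sum_{m\ge2}\Lambda(\Pi^{(m)}Wu),
\end{equation}
and, for every partition $[n]=I_1\sqcup\cdots\sqcup I_m$ and all $z^r\in Z_{I_r}$,
\begin{equation}\label{eq:cauchy}
|\Lambda(z^1\otimes\cdots\otimes z^m)|\le(e/k)^{m/2}\,|z^1|\cdots|z^m| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi\in\mathcal H_k$ be an eigenvector for $\lambda$. Choose unit vectors $u_i$ maximizing $|\langle\Psi,u^{\otimes k}\rangle|$. The vectors $u^{\otimes k}$ span $\mathcal H_k$, so we can rescale $\Psi$ to have $\langle\Psi,u^{\otimes k}\rangle=1$. Define $\Lambda(\xi)=\langle\Psi,\xi\otimes u^{\otimes(k-1)}\rangle$, with $\xi$ on the first copies. Then $\Lambda(u)=1$ and $\Lambda(Wu)=\langle\Psi,W^{(k)}u^{\otimes k}\rangle=\lambda$.

By maximality, the holomorphic polynomial $p(z)=\langle\Psi,\bigotimes_i(u_i+z_i)^{\otimes k}\rangle$ on $Z$ satisfies
$$|p(z)|\le\prod_i(1+|z_i|^2)^{k/2}\le e^{k|z|^2/2}.$$
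Since $\Psi$ is symmetric in the copies of each particle, $p(tz)=1+kt\Lambda(z)+O(|t|^2)$ for complex $t$. The bound on $p$ forces $\Lambda$ to vanish on $Z$, and this gives \eqref{eq:local}.

For the same reason, the coefficient of $t_1\cdots t_m$ in $p(t_1z^1+\cdots+t_mz^m)$ equals $k^m\Lambda(z^1\otimes\cdots\otimes z^m)$. If the $z^r$ are unit vectors, they are orthonormal in $Z$. Cauchy's estimate on the torus $|t_r|=k^{-1/2}$ then bounds this coefficient by $e^{m/2}k^{m/2}$, which is \eqref{eq:cauchy}.
\end{proof}

For $n=2$ only $m=2$ occurs in \eqref{eq:local}. The vector $\Pi^{(2)}Wu$ is a $(d-1)\times(d-1)$ matrix of Frobenius norm at most $\|W\|$. Its singular value decomposition and \eqref{eq:cauchy} give $|\lambda-Q_W(u)|\le e\sqrt{d-1}\,\|W\|/k$, which is the order found in \cite{JWX}. For $n$ particles the corresponding matrix has size $n(d-1)$, and this argument loses a factor $\sqrt n$ already in the term $m=2$.

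\subsection{Any Number of Particles}

The loss can be avoided because a permutation invariant operator moves $u$ in only a few directions of $Z$. The precise statement is a bound on the nuclear norm of the linear map $W\mapsto\Pi Wu$. We postpone its proof to the end of the section.

\begin{lemma}\label{lem:nuclear}
For any $n$ and any unit vectors $u_1,\dots,u_n$ there are finitely many $T_\alpha\in\A_n$ and $z_\alpha\in Z$ such that
$$\Pi Wu=\sum_\alpha\tr(WT_\alpha)\,z_\alpha\quad\text{for all }W\in\A_n,\qquad\text{and}\qquad\sum_\alpha\|T_\alpha\|_1|z_\alpha|\le\nu:=8d^{7/2}.$$
\end{lemma}

An expansion of this kind is preserved by tensor products, so it controls every term of \eqref{eq:local}.

\begin{theorem}\label{thm:sos}
For all $n,k\ge1$ and every Hermitian $W\in\A_n$,
$$0\le\min Q_W-\lambda_{\min}(W^{(k)})\le\frac{4000\,d^7}{k}\|W\| .$$
\end{theorem}

\begin{proof}
The first inequality holds because $Q_W(u)=\langle u^{\otimes k},W^{(k)}u^{\otimes k}\rangle$. For the second, assume $\|W\|=1$ and take $\lambda$, $u$ and $\Lambda$ from Lemma \ref{lem:rounding}.

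Fix $m\ge2$. Color the particles independently and uniformly with $m$ colors, and let $I_1,\dots,I_m$ be the color classes. A given set of $m$ particles receives all the colors with probability $m!/m^m$. Hence
\begin{equation}\label{eq:color}
\Pi^{(m)}=\frac{m^m}{m!}\,\E\big[\Pi_{I_1}\otimes\cdots\otimes\Pi_{I_m}\big],
\end{equation}
where a coloring with an empty class contributes zero.

Since $W$ commutes with the permutations inside each class, it is a linear combination of operators $W_1\otimes\cdots\otimes W_m$ with $W_r\in\A_{|I_r|}$. Apply Lemma \ref{lem:nuclear} to each class, obtaining $T^r_\alpha$ and $z^r_\alpha$. By linearity,
$$(\Pi_{I_1}\otimes\cdots\otimes\Pi_{I_m})Wu=\sum_{\alpha_1,\dots,\alpha_m}\tr\big(W(T^1_{\alpha_1}\otimes\cdots\otimes T^m_{\alpha_m})\big)\;z^1_{\alpha_1}\otimes\cdots\otimes z^m_{\alpha_m}.$$
Each trace has modulus at most $\prod_r\|T^r_{\alpha_r}\|_1$. Put $y=\nu\sqrt{e/k}$. From \eqref{eq:cauchy} and \eqref{eq:color} we obtain
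$$|\Lambda(\Pi^{(m)}Wu)|\le\frac{m^m}{m!}\,y^m\le2e^{m-2}y^m .$$
If $y\le0.3$, then \eqref{eq:local} gives $|\lambda-Q_W(u)|\le2y^2/(1-ey)\le11y^2$. If $y>0.3$, then trivially $|\lambda-Q_W(u)|\le2\le22.5\,y^2$. The theorem follows, since $22.5\,y^2=1440\,e\,d^7/k<4000\,d^7/k$.
\end{proof}

\begin{remark}\label{rem:groups}
Suppose that the particles are divided into groups $B_1,\dots,B_b$, and that $W$ commutes only with the permutations inside each group. The case $b=2$ was proposed in \cite{BM}. For a color class $I$ we have
$$\Pi_I=\sum_{s=1}^b\Pi_{I\cap B_s}\otimes u_{I\setminus B_s}u_{I\setminus B_s}^\dagger .$$
Applying Lemma \ref{lem:nuclear} to each summand replaces $\nu$ by $b\nu$. So Theorem \ref{thm:sos} holds with error $4000\,b^2d^7\|W\|/k$, whatever the sizes of the groups.
\end{remark}

It remains to prove Lemma \ref{lem:nuclear}. Put $\rho_i=u_iu_i^\dagger$, and let $F_I$ be the $*$-product of the $\rho_i$ with $i\in I$. We write $F_{-i}$ and $F_{-ij}$ for the products over all indices except $i$, or except $i$ and $j$. Define a complex linear map from $Z$ to the $d\times d$ matrices by
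$$D(z)=\sum_iz_iu_i^\dagger .$$
The first of our two estimates says that a matrix in the range of $D$ becomes small after multiplication by the $\rho_i$.

\begin{lemma}\label{lem:smooth}
\textup{(a)} Let $z\in Z_I$, and let $I'\subseteq I$ omit at most two elements of $I$. If $X$ is $D(z)$ or $D(z)^\dagger$, then $\|X*F_{I'}\|_1\le\sqrt{d+2}\,|z|$.

\textup{(b)} Let $z,w\in Z$ and $i\ne j$. If $X$ is $D(z)$ or $D(z)^\dagger$, and $Y$ is $D(w)$ or $D(w)^\dagger$, then $\|X*Y*F_{-ij}\|_1\le(2d+5)|z||w|$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:submult} we may take $X=D(z)$. Suppose first that $I'=I$. In the $a$-th term of $D(z)\otimes u_Iu_I^\dagger$, exchange the first tensor factor with the factor of particle $a$. This does not change the symmetrization, so
$$D(z)*F_I=\sym N,\qquad N=\sum_{a\in I}\rho_a\otimes(z_a\otimes u_{I\setminus a})u_I^\dagger .$$
The vectors $z_a\otimes u_{I\setminus a}$ are orthogonal, whence $N^\dagger N=\big(\sum_a|z_a|^2\rho_a\big)\otimes u_Iu_I^\dagger$. Thus $N$ has rank at most $d$ and $\|N\|_2=|z|$, and therefore $\|N\|_1\le\sqrt d\,|z|$.

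In general, apply this to the part $z_{I'}$ of $z$ supported on $I'$, and use \eqref{eq:submult} for the omitted terms. The resulting bound $\sqrt d\,|z_{I'}|+\sum_{a\in I\setminus I'}|z_a|$ is at most $\sqrt{d+2}\,|z|$ by Cauchy--Schwarz.

(b) Write $X=\sum_aX_a$ and $Y=\sum_aY_a$, where $\|X_a\|_1=|z_a|$ and $\|Y_a\|_1=|w_a|$. Let $I$ be a uniformly random subset of $[n]$, and let $X_I$ and $Y_{I^c}$ be the partial sums. Then
$$X*Y=\sum_aX_a*Y_a+4\,\E[X_I*Y_{I^c}] .$$
The first sum contributes at most $|z||w|$. In the second, factor $F_{-ij}=F_{I\setminus\{i,j\}}*F_{I^c\setminus\{i,j\}}$ and use (a) twice. The contribution is at most $4(d+2)\,\E|z_I||w_{I^c}|\le2(d+2)|z||w|$.
\end{proof}

The second estimate averages each particle against similar ones, using the ``pretty good measurement'' \cite{HW} of the vectors $u_i$. Let $U$ be the $d\times n$ matrix with columns $u_i$. Write its polar decomposition as $U=VG$, where $G=(U^\dagger U)^{1/2}=U^\dagger V$ and $V$ is a partial isometry with columns $v_j$. Define
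\begin{equation}\label{eq:kernel}
K_{ij}=|G_{ij}|^2=v_j^\dagger\rho_iv_j,\qquad\text{so that}\qquad\sum_jK_{ij}=(G^2)_{ii}=1 .
\end{equation}

\begin{lemma}\label{lem:kernel}
There are vectors $w^{ij}\in Z$ with $\sum_{i,j}K_{ij}|w^{ij}|^2\le2d^2$ such that
$$\rho_j-\rho_i=\tfrac12\big(D(w^{ij})+D(w^{ij})^\dagger\big)\qquad\text{whenever }K_{ij}>0 .$$
\end{lemma}

\begin{proof}
For a Hermitian $d\times d$ matrix $A$, put $a_i=\tr A\rho_i$ and $RA=(Au_i-a_iu_i)_i\in Z$. We claim that
\begin{equation}\label{eq:dirichlet}
\sum_{i,j}K_{ij}(a_i-a_j)^2\le2|RA|^2 .
\end{equation}
The argument is that of Araki and Yamagami \cite{AY}. Let $a=\operatorname{diag}(a_i)$ and
$$H=\begin{bmatrix}0&U^\dagger\\U&0\end{bmatrix},\qquad B=\begin{bmatrix}a&0\\0&A\end{bmatrix}.$$
Computing in an eigenbasis of $H$, and using $\big||s|-|t|\big|\le|s-t|$, we get $\|[|H|,B]\|_2\le\|[H,B]\|_2$. The upper left block of $[|H|,B]$ is $[G,a]$, whose squared Frobenius norm is the left side of \eqref{eq:dirichlet}. On the other hand $\|[H,B]\|_2^2=2\|AU-Ua\|_2^2=2|RA|^2$. This proves the claim.

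Regard $Z$ as a real inner product space. The adjoint of $R$ is $R^*w=\frac12(D(w)+D(w)^\dagger)$. If $K_{ij}>0$, then $\rho_j-\rho_i$ is orthogonal to $\ker R$ by \eqref{eq:dirichlet}. So it equals $R^*w^{ij}$ for some $w^{ij}$ in the range of $R$. For the other pairs put $w^{ij}=0$. Let $RA_1,\dots,RA_r$ be an orthonormal basis of this range, where $r\le d^2$. For $K_{ij}>0$ we have
$$|w^{ij}|^2=\sum_{\beta=1}^r\big(\tr A_\beta(\rho_j-\rho_i)\big)^2 .$$
Summing \eqref{eq:dirichlet} over $A=A_1,\dots,A_r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nuclear}]
Choose orthonormal bases $f_{i1},\dots,f_{i,d-1}$ of the spaces $u_i^\perp$. Together they form an orthonormal basis of $Z$. For $W\in\A_n$,
$$\Pi Wu=\sum_{i,a}\tr\big(W(D(f_{ia})^\dagger*F_{-i})\big)f_{ia}.$$
Let $P$ be the orthogonal projection of $Z$ onto $(\ker D)^\perp$, and let $y_1,\dots,y_r$ be an orthonormal basis of this space. Then $r\le d^2$, and
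$$D(f_{ia})^\dagger=D(Pf_{ia})^\dagger=\sum_\beta\langle f_{ia},y_\beta\rangle D(y_\beta)^\dagger,\qquad\sum_{i,a}|Pf_{ia}|^2=r .$$
By \eqref{eq:kernel} we can split
$$F_{-i}=\sum_jK_{ij}F_{-j}+\sum_{j\ne i}K_{ij}(\rho_j-\rho_i)*F_{-ij},$$
and we expand the two resulting parts of $\Pi Wu$ separately.

In the first part, the dependence on $i$ is linear in $\rho_i$. Indeed, $K_{ij}=\sum_{b,c=1}^d\overline{v_{jb}}\,(\rho_i)_{bc}\,v_{jc}$. So this part equals $\sum_{\beta,b,c}\tr(WS_{\beta bc})\,y_{\beta bc}$, where
$$S_{\beta bc}=\sum_j\overline{v_{jb}}\,v_{jc}\;D(y_\beta)^\dagger*F_{-j},\qquad y_{\beta bc}=\big((\rho_i)_{bc}\,(y_\beta)_i\big)_i\in Z .$$
The rows of $V$ have length at most one, so $\sum_j|v_{jb}||v_{jc}|\le1$. Lemma \ref{lem:smooth}(a) then gives $\|S_{\beta bc}\|_1\le\sqrt{d+2}$. Since $\|\rho_i\|_2=1$, we have $\sum_{b,c}|y_{\beta bc}|^2=1$ and hence $\sum_{b,c}|y_{\beta bc}|\le d$. Altogether
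$$\sum_{\beta,b,c}\|S_{\beta bc}\|_1|y_{\beta bc}|\le d^3\sqrt{d+2}\le\sqrt2\,d^{7/2}.$$

The second part equals $\sum_{i,a}\tr(WT_{ia})f_{ia}$, where
$$T_{ia}=\sum_{j\ne i}K_{ij}\,D(Pf_{ia})^\dagger*(\rho_j-\rho_i)*F_{-ij}.$$
By Lemma \ref{lem:kernel}, Lemma \ref{lem:smooth}(b) and Cauchy--Schwarz,
\begin{align*}
\sum_{i,a}\|T_{ia}\|_1&\le(2d+5)\sum_{i,a,j}K_{ij}|Pf_{ia}||w^{ij}|\\
&\le(2d+5)\Big(\sum_{i,a}|Pf_{ia}|^2\Big)^{1/2}\Big(d\sum_{i,j}K_{ij}|w^{ij}|^2\Big)^{1/2}\le\tfrac92\sqrt2\,d^{7/2}.
\end{align*}
The two bounds add up to $\frac{11}2\sqrt2\,d^{7/2}<8d^{7/2}$.
\end{proof}

\section{Criteria for Separability}\label{sec:criteria}

We now turn from polynomials to states. Section \ref{sec:sos} gives an outer approximation of the separable states, and Section \ref{sec:degree} gives an inner one.

\subsection{Dualizing the Hierarchy}

\begin{theorem}\label{thm:states}
If $\rho\in\A_n$ is a $k$-extendible state, then $\dist(\rho,\Sep_n)\le4000\,d^7/k$.
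\end{theorem}

\begin{proof}
By convex duality, $\dist(\rho,\Sep_n)$ is the maximum of $\min Q_W-\tr W\rho$ over Hermitian $W$ with $\|W\|\le1$. This function of $W$ is concave and invariant under permutations, so the maximum is attained in $\A_n$. An extension of $\rho$ shows that $\tr W\rho\ge\lambda_{\min}(W^{(k)})$. Now apply Theorem \ref{thm:sos}.
\end{proof}

\begin{remark}
An extension of $\rho\in\A_n$ may be averaged over the permutations of the particles. It then lies in the analogue of $\A_n$ for local dimension $d_k=\binom{k+d-1}{d-1}$, an algebra of dimension at most $(n+1)^{d_k^2-1}$. By Schur--Weyl duality, $k$-extendibility is a block diagonal linear matrix inequality with at most this many entries. If only some collective moments are measured, we impose them as linear constraints. Infeasibility then certifies entanglement. Feasibility shows that the data are produced by a state within $4000\,d^7/k$ of a separable one.
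\end{remark}

\subsection{An Algorithm}

An operator $X\in\A_m$ has one independent entry for each $S_m$-orbit of pairs of basis words. We represent it by the list of these $\binom{m+d^2-1}{d^2-1}$ numbers. Up to the sizes of the orbits, they are the coefficients of the polynomial $A\mapsto\tr(XA^{\otimes m})$, and $*$ is multiplication of polynomials. For fixed $d$, the block diagonalization of $\A_m$ can be computed in time polynomial in $m$ \cite{Gij}. The blocks have multiplicities at most $d^m$, given by the hook length formula. Consequently the trace norm of a rational $X\in\A_m$ can be computed to any accuracy in time polynomial in $m$, the length of $X$ and the number of digits.

\begin{theorem}\label{thm:algorithm}
Fix $d$. There is a deterministic algorithm with the following property. Given a rational state $\rho\in\A_n$ and a rational $0<\varepsilon\le1/2$, it returns $\dist(\rho,\Sep_n)$ to within $\varepsilon$, and an explicit convex combination $\sigma$ of elements of $\PP_n$ with
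$$\|\rho-\sigma\|_1\le\dist(\rho,\Sep_n)+\varepsilon .$$
Its running time is polynomial in $n$, the input length and $\exp(\log^{d^2}(1/\varepsilon))$.
\end{theorem}

\begin{proof}
It suffices to achieve error $7\varepsilon$. Let $s$ be the bound on the number of distinct factors in Theorem \ref{thm:degree}, and put $\gamma=\varepsilon/s$. Then $\log(1/\gamma)=O_d(\log(1/\varepsilon))$. Let $\mathcal G$ be a grid of $(n/\gamma)^{O_d(1)}$ rational pure states that is $(\gamma/n)$-dense among the pure states in trace norm.

We construct finite sets $\mathcal N_0,\dots,\mathcal N_s\subseteq\bigcup_{m\le n}\PP_m$, starting from $\mathcal N_0=\{1\}$. Given $\mathcal N_{r-1}$, run through all products $X*\tau^{*m}$ with $X\in\mathcal N_{r-1}$, $\tau\in\mathcal G$, $m\ge0$, and at most $n$ factors in total. For each of them compute, to accuracy $\gamma/2$, its distances to the elements already placed in $\mathcal N_r$ that have the same number of factors. Add it to $\mathcal N_r$ if all computed distances exceed $2\gamma$.

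Elements of $\mathcal N_r$ with equally many factors are more than $\gamma$ apart. So Proposition \ref{prop:packing} bounds $|\mathcal N_r|$, and the construction takes the stated time. Every product that was examined is within $3\gamma$ of $\mathcal N_r$, and replacing a pure state by a grid point changes its $m$-th power by at most $\gamma$. By induction on $r$, every product of at most $n$ pure states, at most $r$ of them distinct, is within $4r\gamma$ of $\mathcal N_r$. By Theorem \ref{thm:degree}, the set $\mathcal N_s\cap\PP_n$ is a $5\varepsilon$-net of $\PP_n$.

Since $\sym$ fixes $\rho$ and contracts the trace norm, $\dist(\rho,\Sep_n)$ is the distance from $\rho$ to the convex hull of $\PP_n$. It is therefore within $5\varepsilon$ of the distance to the convex hull of the net. The latter is the minimum, over a simplex, of a convex Lipschitz function that we can evaluate. The ellipsoid method \cite{GLS} finds an $\varepsilon$-minimizer in polynomial time, and we evaluate the function there to accuracy $\varepsilon$.
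\end{proof}

\section{A Physical Example}\label{sec:example}

We conclude with qubits, $d=2$. A pure state corresponds to its Bloch vector $x_i\in S^2$. The functions $Q_W$ with $W\in\A_n$ Hermitian are exactly the real symmetric polynomials $Q(x_1,\dots,x_n)$ that are affine in each $x_i$. One recovers $W$ by substituting Pauli matrices for the coordinates. Similarly, $W^{(k)}=Q(\mathbf S_1/s,\dots,\mathbf S_n/s)$, where the $\mathbf S_i$ are spin operators with spin $s=k/2$.

\begin{corollary}
There is an absolute constant $C$ with the following properties, for all $n$, $k$ and $Q=Q_W$ as above.
\begin{enumerate}
\item The ground state energy of $Q(\mathbf S_1/s,\dots,\mathbf S_n/s)$ is within $C\|W\|/k$ of the classical minimum of $Q$ on $(S^2)^n$.
\item If $Q\ge0$ on $(S^2)^n$, then $Q+C\|W\|/k$ agrees on $(S^2)^n$ with a sum of squares of real polynomials of degree at most $k$ in each $x_i$.
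\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates Theorem \ref{thm:sos}. For (2), that theorem writes $Q+C\|W\|/k$, on unit vectors, as a sum of terms $|p(u)|^2$ with $p$ homogeneous of degree $k$ in each $u_i$. Let $g$ range over the coordinates of $u^{\otimes k}$. Then $|p|^2=\sum_g|p\bar g|^2$ on unit vectors. Each $p\bar g$ has degree $k$ in the entries of each $u_iu_i^\dagger$, and so is a polynomial of degree at most $k$ in each $x_i$. Take real and imaginary parts.
\end{proof}

Part (1) is a form of Lieb's classical limit \cite{Lieb} that is uniform in the number of spins and in the order of the interaction. Weakly squeezed states show that the rate cannot be improved.

\begin{proposition}\label{prop:lower}
For all $n\ge2$ and $k\ge1$ there is a $k$-extendible state $\rho\in\A_n$ of $n$ qubits with $\dist(\rho,\Sep_n)>1/(9k)$.
\end{proposition}

\begin{proof}
On $N$ qubits, let $o_N$ be the basis vector of weight zero, and let $h_N$ be the normalized sum of the basis vectors of weight two. Let $\Pi_1$ project onto the vectors of weight one on $n$ qubits, and put
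$$W=\Pi_1-\tfrac1{\sqrt2}\big(o_nh_n^\dagger+h_no_n^\dagger\big),\qquad\|W\|=1 .$$
The coordinates $c_0$, $c_i$, $c_{ij}$ of a product vector $u$ in weights $0$, $1$, $2$ satisfy $c_0c_{ij}=c_ic_j$. Therefore
$$|\langle o_n,u\rangle\langle h_n,u\rangle|\le\tbinom n2^{-1/2}\sum_{i<j}|c_i||c_j|\le\frac1{\sqrt2}\sum_i|c_i|^2,$$
and $Q_W\ge0$.

Let $\rho$ be the marginal on $n$ qubits of the fully symmetric vector $(4o_{nk}+h_{nk})/\sqrt{17}$. This state is permutation invariant and $k$-extendible. Its expected weight is $2/(17k)$, so $\tr\Pi_1\rho\le2/(17k)$. Moreover
$$\langle o_n,\rho h_n\rangle=\frac4{17}\Big(\tbinom n2\big/\tbinom{nk}2\Big)^{1/2}\ge\frac4{17\sqrt2\,k}.$$
Hence $\tr W\rho\le-2/(17k)<-1/(9k)$.
\end{proof}

The example embeds in every dimension $d\ge2$. It also shows that symmetry is needed in Theorem \ref{thm:states}. Take $\rho$ and $W$ for $n=2$. The state $\rho^{\otimes m}$ of $2m$ qubits is $k$-extendible. If $W$ is measured on each pair, the outcomes are independent, lie in $[-1,1]$ and have mean less than $-1/(9k)$. In any product state they are independent with nonnegative means. By Hoeffding's inequality, $\dist(\rho^{\otimes m},\Sep_{2m})\to2$ as $m\to\infty$.

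Some questions remain open. We have not tried to optimize the constant $4000$, and we do not know the best power of $d$. For a fixed number of particles, partial transpose constraints improve the rate to $1/k^2$ \cite{NOP}, and we do not know whether this improvement is uniform in $n$. Finally, it would be interesting to know whether the running time in Theorem \ref{thm:algorithm} can be made polynomial in $1/\varepsilon$.

\end{document}
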